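# A short proof of the refined Shubin formula for self-affine Delone sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmieding and Treviño showed that, for a self-affine Delone set, the error in Shubin's trace formula is governed by finitely many traces. We give a short proof that uses no prior result on ergodic integrals. The trace property follows from the fundamental theorem of calculus, and all growth rates follow from one scalar recursion. We obtain the full asymptotic expansion, uniformly over the pattern space. Three claims in the original paper need qualification, and we show by counterexample that these qualifications are necessary.

## 1. Setting and results

### 1.1 Setting

We use the setting of [ST]. Let $\Lambda\subset\mathbb R^d$ be a Delone set of finite local complexity. Its pattern space $\Omega$ is assumed minimal and uniquely ergodic, with invariant measure $\mu$. The set $\Lambda$ is *renormalizable of finite type* (RFT) if $\Omega$ has finite-dimensional cohomology and carries a $\mu$-preserving homeomorphism $\Phi$ with
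$$\Phi(\omega-t)=\Phi(\omega)-Mt,$$
where $M=e^{a}$ is a real expanding matrix. Write $M^s=e^{sa}$ and $\nu_1=\det M$.

**Operators.** Let $\mathcal A$ be the $*$-algebra of equivariant operators of finite range. An element is a family of operators $A_\omega$ on $\ell^2(\omega)$, $\omega\in\Omega$, such that, for some $R$, the entry $A_\omega(p,q)$ vanishes for $|p-q|>R$ and depends only on $q-p$ and $(\omega-p)\cap B(0,R)$. We write $A_\omega|_D$ for the compression to $\ell^2(\omega\cap D)$.

A *trace* is a linear functional on $\mathcal A$ that vanishes on commutators. It is automatically continuous when $\mathcal A$ is topologized as a union of finite-dimensional spaces.

**Cohomology.** A function $f$ on $\Omega$ is *local* if $f(\omega)$ depends only on $\omega\cap B(0,R)$ for some $R$. Put $f_\omega(t)=f(\omega-t)$. Derivatives are taken in $t$. Let $\mathcal F$ be the space of complex local functions whose derivatives of all orders are continuous on $\Omega$. The top equivariant cohomology is, by definition,
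$$H=\mathcal F/\operatorname{div}\mathcal F^d .$$
Pull-back of $d$-forms by $\Phi$ is the operator $Uf=\nu_1\, f\circ\Phi$. A change of variables gives
$$\int_D (Uf)_\omega=\int_{MD}f_{\Phi\omega}. \tag{1}$$
As in [ST], the automorphism $\Phi^*$ of $H$ is given by $\Phi^*[f]=[Uf]$. This presupposes $U\mathcal F\subset\mathcal F$; §3.2 shows that Theorem 1 holds without that assumption.

Choose representatives $\eta_{i,j,k}\in\mathcal F$ of a Jordan basis, with $\eta_{1,1,1}=1$. With the convention $\eta_{i,0,k}=0$,
$$U\eta_{i,j,k}=\nu_i\,\eta_{i,j,k}+\eta_{i,j-1,k}+\operatorname{div}Z_{i,j,k}, \tag{2}$$
where $\nu_i\ne0$ and the fields $Z_{i,j,k}$ are bounded and smooth along orbits. We take the Jordan chains to be real or in conjugate pairs. Replacing each conjugate pair by its real and imaginary parts gives real functions $h_\iota$, $\iota=(i,j,k)$, whose classes form a basis of $H$.

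**Domains.** Let $\partial_rD$ be the closed $r$-neighbourhood of $\partial D$. Fix a nonempty bounded open set $B_0$ with
$$\operatorname{Vol}(\partial_\varepsilon B_0)\le C\varepsilon\qquad(0<\varepsilon\le1). \tag{3}$$
This holds whenever $\partial B_0$ is covered by finitely many Lipschitz images of $[0,1]^{d-1}$. It is the property of "good Lipschitz domains" used in [ST]; see §3.3. For $T\ge3$ put
$$s=\frac{d\log T}{\log\nu_1},\qquad B_T=D_s=M^sB_0 .$$

**Scales.** Let $|\lambda_d|$ be the least modulus of an eigenvalue of $M$. Let $m$ be the largest size of a Jordan block of $M$ at that modulus, and put $\beta=\nu_1/|\lambda_d|$.

Call $\iota=(i,j,k)$ *strict* if $|\nu_i|>\beta$ and *critical* if $|\nu_i|=\beta$. These indices together form the set $I^+$. Put
$$w_\iota(T)=L_\iota(T)\,T^{d\frac{\log|\nu_i|}{\log\nu_1}}=L_\iota(T)\,|\nu_i|^s,\qquad
L_\iota(T)=\begin{cases}(\log T)^{j-1}&\iota\text{ strict},\\ (\log T)^{j+m-1}&\iota\text{ critical}.\end{cases}$$
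For $m=1$ these are exactly the scales of [ST]. For $m>1$ the size of $\partial B_T$ carries an extra factor $(\log T)^{m-1}$, which we have included at the critical indices. Write $\kappa\preceq\iota$ if $w_\kappa(T)\ge w_\iota(T)$ for all large $T$.

### 1.2 Previous results

Given traces $\tau_\kappa$, functions $\Psi_\kappa$, an operator $A\in\mathcal A$ and a polynomial $\varphi$, put
$$R_\iota(T)=\frac1{w_\iota(T)}\Big(\operatorname{tr}\varphi(A_\omega|_{B_T})-\sum_{\kappa\preceq\iota,\ \kappa\ne\iota}\tau_\kappa(\varphi(A))\,\Psi_\kappa(T)\,w_\kappa(T)\Big).$$
Theorems 1 and 2 of [ST] assert that there are traces $\tau_\iota$ and bounded continuous functions $\Psi_\iota$, normalized by $\limsup\Psi_\iota=1$, such that
$$\limsup_{T\to\infty}R_\iota(T)=\tau_\iota(\varphi(A)). \tag{$*$}$$
Their Theorem 2 is the case $\varphi(E)=E$. Their Theorem 1 is the case of self-adjoint $A$, and adds that $\varphi\mapsto\tau_\iota(\varphi(A))$ is given by a regular Borel measure.

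The condition $\kappa\ne\iota$ is misprinted in [ST] as $k'\ne k$, which would leave the volume term unsubtracted. For complex quantities we read $\limsup$ as applying to the real part.

The proof in [ST] rests on the deviation theory and asymptotic cycles of the companion paper [SA], and on an estimate of Lenz and Stollmann [LS]. Earlier deviation results for self-similar tilings, due to Sadun [Sa2] and to Bufetov and Solomyak [BS], pack the domain with supertiles. Treviño [Tr] later obtained the growth exponents for random substitutions using Bratteli diagrams. I know of no other proof in the RFT setting.

### 1.3 The theorem

**Theorem 1.** *Let $\Lambda$ be RFT and let $B_0$ satisfy (3). For $\iota\in I^+$ there are traces $\tau_\iota$, independent of $B_0$ and $\omega$, and bounded continuous real functions $\Psi_\iota(\omega,T)$, such that the following hold for every $A\in\mathcal A$ and every polynomial $\varphi$.*

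**(a)** *Uniformly in $\omega\in\Omega$,*
$$\operatorname{tr}\varphi(A_\omega|_{B_T})=\sum_{\iota\in I^+}\tau_\iota(\varphi(A))\,\Psi_\iota(\omega,T)\,w_\iota(T)+O\Big((\log T)^{m-1}\,T^{d\left(1-\frac{\log|\lambda_d|}{\log\nu_1}\right)}\Big).$$

**(b)** *For every $\iota\in I^+$ and $\omega\in\Omega$,*
$$R_\iota(T)=\tau_\iota(\varphi(A))\,\Psi_\iota(\omega,T)+O(1/\log T).$$
*So either $\Psi_\iota\to0$ and $R_\iota\to0$, or the pair $\tau_\iota,\Psi_\iota$ can be rescaled so that $\limsup\Psi_\iota=1$ and*
$$\limsup_{T\to\infty}|R_\iota(T)|=|\tau_\iota(\varphi(A))| .$$
*In the second case $(*)$ holds whenever $\tau_\iota(\varphi(A))\ge0$.*

**(c)** *If $A$ is self-adjoint, there is a finite regular signed Borel measure $\rho^A_\iota$ on $\mathbb R$ with $\int\varphi\,d\rho^A_\iota=\tau_\iota(\varphi(A))$ for all polynomials $\varphi$.*

This gives both main theorems of [ST], with three qualifications. Section 4 shows that each is forced.

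1. Without a sign condition or absolute values, $(*)$ is false in general, however the traces and the functions $\Psi_\iota$ are chosen.
2. The degenerate case $\Psi_\iota\to0$, which [ST] does not consider, does occur. For strict indices it occurs only on a null set of $\omega$ (Proposition 3).
3. Part (c) is the measure claim as stated in [ST, Theorem 1]. The further claim in [ST, §5], that the measure lives on a compact interval, is false in general.

**What is new.** Smoothing the diagonal of $A$ and expanding it in the basis (2) are ideas from [ST, SA]. The simplification comes from two changes.

- The smoothed diagonal of a commutator is written as an explicit divergence. Hence *every* linear functional on $H$ is a trace. No asymptotic cycles have to be constructed, and the trace property no longer depends on growth estimates.
- We take the supremum over $\Omega$ before iterating (2). One scalar inequality then gives all growth rates, with no fixed point of $\Phi$ and no decomposition of the domain.

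Section 2 is the entire proof. Beyond calculus and linear algebra it uses only Borel's lemma on prescribing a Taylor series, and that only for (c). Proposition 3 and the counterexamples are supplementary, and appear to be new.

## 2. Proof of Theorem 1

All constants are uniform in $\omega$. Put $b(s)=\nu_1^s\|M^{-s}\|$. By the Jordan form of $a$,
$$b(s)=O\big((1+s)^{m-1}\beta^s\big)\qquad(s\ge0).$$
The right side is the error term in (a).

**Lemma 2.**

(i) *For fixed $r$ and all $s\ge0$, we have $\#(\omega\cap\partial_rD_s)=O(b(s))$.*

(ii) *For every real $s$ and every bounded $C^1$ vector field $Z$ on $\mathbb R^d$, we have $\big|\int_{D_s}\operatorname{div}Z\big|\le C\,b(s)\,\|Z\|_\infty$.*

*Proof.* The map $M^{-s}$ sends $\partial_rD_s$ into $\partial_{r\|M^{-s}\|}B_0$. So (3) gives $\operatorname{Vol}(\partial_rD_s)\le Cr\,b(s)$ whenever $r\|M^{-s}\|\le1$. By uniform discreteness this gives (i) for large $s$, and (i) is trivial for bounded $s$.

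For (ii), note that
$$\int_{D_s}\partial_nZ_n=\lim_{r\downarrow0}\frac1r\Big(\int_{D_s+re_n}Z_n-\int_{D_s}Z_n\Big),$$
and that the two domains differ only inside $\partial_rD_s$. ∎

### Step 1. The traces

Fix a smooth $u\ge0$ of integral one, supported in the unit ball. For $A\in\mathcal A$ define $f_A\in\mathcal F$ by
$$(f_A)_\omega(t)=\sum_{p\in\omega}A_\omega(p,p)\,u(t-p).$$
Define the numbers $\tau_\iota(A)$ as the coordinates of the class of $f_A$:
$$f_A=\sum_\iota\tau_\iota(A)\,h_\iota+\operatorname{div}Z_A,\qquad Z_A\in\mathcal F^d. \tag{4}$$
They are linear in $A$, and real when $A$ is self-adjoint.

For any smooth $g$, the fundamental theorem of calculus gives
$$g(t-p)-g(t-q)=\operatorname{div}_t\Big[(q-p)\int_0^1g\big(t-p-\theta(q-p)\big)\,d\theta\Big]. \tag{5}$$
For $A,B\in\mathcal A$,
$$(f_{AB}-f_{BA})_\omega(t)=\sum_{p,q\in\omega}A_\omega(p,q)B_\omega(q,p)\,\big(u(t-p)-u(t-q)\big).$$
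Apply (5) to each term. Only pairs $p,q$ within a bounded distance of $t$ contribute to the resulting field, so that field lies in $\mathcal F^d$. Hence $[f_{AB}]=[f_{BA}]$, and each $\tau_\iota$ is a trace.

### Step 2. Growth of the basis integrals

Fix a Jordan chain $\eta_1,\eta_2,\dots$ with eigenvalue $\nu$, and put $V_j(\omega,s)=\int_{D_s}(\eta_j)_\omega$ and $V_0=0$. Integrate (2) over $D_s$. By (1) and Lemma 2(ii),
$$V_j(\Phi\omega,s+1)=\nu V_j(\omega,s)+V_{j-1}(\omega,s)+O(b(s)).$$
Put $y_j(s)=|\nu|^{-s}\sup_\omega|V_j(\omega,s)|$. Since $\Phi$ is onto,
$$y_j(s+1)\le y_j(s)+C\,y_{j-1}(s)+C(1+s)^{m-1}(\beta/|\nu|)^s\qquad(s\ge0).$$
Each $y_j$ is bounded on $[0,1]$. Summing the inequality and inducting on $j$ gives
$$y_j(s)=\begin{cases}O\big((1+s)^{j-1}\big)&|\nu|>\beta,\\ O\big((1+s)^{j+m-1}\big)&|\nu|=\beta,\\ O\big((1+s)^{m-1}(\beta/|\nu|)^s\big)&|\nu|<\beta.\end{cases}$$
These bounds pass to real and imaginary parts. So for $\iota\in I^+$ the real function
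$$\Psi_\iota(\omega,T)=\frac1{w_\iota(T)}\int_{B_T}(h_\iota)_\omega$$
is bounded. It is continuous because the integral equals $\nu_1^s\int_{B_0}h_\iota(\omega-M^st)\,dt$. For $\iota\notin I^+$, the integral of $h_\iota$ over $B_T$ is $O((1+s)^{m-1}\beta^s)$.

### Step 3. From traces to integrals

Let $A$ have range $R$, let $D=D_s$, and let $p\in\omega\cap D$. As in [LS], we compare paths. The entry $A_\omega^n(p,p)$ is a sum over closed paths of $n$ steps, each of length at most $R$. The entry $(A_\omega|_D)^n(p,p)$ is the sum over those paths that stay in $D$. The two entries agree unless $p\in\partial_{nR}D$, and both are bounded by $\sup_\omega\|A_\omega\|^n$.

Similarly, for $p\in\omega$, the number $\int_Du(t-p)\,dt$ lies in $[0,1]$ and equals $1_D(p)$ unless $p\in\partial_1D$.

Using Lemma 2(i), and then (4) with Lemma 2(ii), we get
$$\operatorname{tr}\varphi(A_\omega|_D)=\int_D(f_{\varphi(A)})_\omega+O(b(s))=\sum_\iota\tau_\iota(\varphi(A))\int_D(h_\iota)_\omega+O(b(s)).$$
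Together with Step 2, this proves (a).

### Step 4. Parts (b) and (c)

In (a), the error term and every $w_\kappa$ with $\kappa\not\preceq\iota$ are $O(w_\iota/\log T)$. This gives the formula for $R_\iota$.

If $c=\limsup_T|\Psi_\iota(\omega,T)|>0$, divide $\Psi_\iota$ and multiply $\tau_\iota$ by $\pm c$. Choose the sign so that $\limsup\Psi_\iota=\limsup|\Psi_\iota|=1$. The product $\tau_\iota\Psi_\iota$ is unchanged, and (b) follows.

For (c) we use the fact that every real sequence is the moment sequence of a signed measure (Boas [Bo]). Here is the standard short proof. By Borel's lemma there is $g\in C_c^\infty(\mathbb R)$ with $g^{(n)}(0)=\mathrm i^n\tau_\iota(A^n)$ for all $n\ge0$. Write $g(x)=\int e^{\mathrm ixE}G(E)\,dE$ with $G$ a Schwartz function. Then $\int E^nG(E)\,dE=\tau_\iota(A^n)$. These numbers are real, so $d\rho^A_\iota=\operatorname{Re}G(E)\,dE$ has the required moments. ∎

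## 3. Complements

### 3.1 The traces are linearly independent

It suffices to show that $A\mapsto[f_A]$ is onto $H$. Let $f\in\mathcal F$. Take a wide bump function $\chi\ge0$ and form the partition of unity
$$\chi_p(t)=\frac{\chi(t-p)}{\sum_{q\in\omega}\chi(t-q)},\qquad p\in\omega.$$
Let $A$ be diagonal, with $A_\omega(p,p)=\int\chi_pf_\omega$.

Each function $\chi_pf_\omega-A_\omega(p,p)u(\cdot-p)$ has compact support and integral zero. It is therefore the divergence of a smooth compactly supported field. After translating $p$ to the origin, only finitely many such functions occur. Choosing one field for each and summing over $p$ gives $[f]=[f_A]$.

### 3.2 The map $\Phi$ need not preserve local functions

For a general $\Phi$, define $\Phi^*$ through the isomorphism $H\cong\check H^d(\Omega;\mathbb C)$ of [KP]. This isomorphism holds because transversally locally constant forms are a fine resolution of the constant sheaf $\mathbb C$.

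Likewise, forms that are smooth along orbits and merely continuous transversally are a fine resolution of the sheaf $\mathcal S$ of continuous functions locally constant along orbits. Pull-back by $\Phi$ preserves this second resolution. The natural map $H^d(\Omega;\mathbb C)\to H^d(\Omega;\mathcal S)$ commutes with $\Phi^*$.

Hence (2) still holds, with $Z_{i,j,k}$ continuous on $\Omega$ and smooth along orbits. This is all that Section 2 uses.

### 3.3 The condition on the domain

In [Tr], the definition of a good Lipschitz domain allows an arbitrary $\mathcal H^{d-1}$-null part of the boundary. Taken literally, this is too weak for counting points.

To see this, let $d\ge2$ and let $M$ be scalar. Inside the unit ball choose disjoint balls $Q_n$ converging to a point. Delete that point and the finite sets $Q_n\cap T_n^{-1}\Lambda$, where $T_n\to\infty$ sufficiently fast. No integral changes, but $\#(\Lambda\cap B_{T_n})$ drops by $T_n^{d-o(1)}$.

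So a condition such as (3) is needed. It is used in [ST] whenever the points of $\Lambda$ near $\partial B_T$ are counted.

### 3.4 The normalization is almost always possible

**Proposition 3.** *Assume, as in [ST], that $U\mathcal F\subset\mathcal F$, and let $\iota$ be strict. After one rescaling independent of $\omega$, we have $\limsup\Psi_\iota=\limsup|\Psi_\iota|=1$ for $\mu$-almost every $\omega$.*

*Proof.* Let $h$ be the column of the functions $h_\kappa$ with $\kappa$ strict. Then $Uh=Jh+\operatorname{div}Z$, where $Z$ is a column of fields in $\mathcal F^d$ and all eigenvalues of the real matrix $J$ have modulus greater than $\beta$. Since $U\operatorname{div}Z=\operatorname{div}(M^{-1}UZ)$, telescoping gives
$$J^{-n}U^nh=h+\operatorname{div}Y_n,\qquad Y_n=\sum_{l=0}^{n-1}J^{-l-1}M^{-l}U^lZ .$$
The $l$-th term is $O(\|J^{-l}\|\,b(l))$, so $Y_n$ converges uniformly to some $Y$.

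The limit $Y$ is local. Indeed, apply $U$ to a sum of narrow bumps centred at the points of $\omega$. This shows that, for some $R_0$, the pattern $\omega\cap B(0,R_0)$ decides whether $0\in\Phi\omega$. By translation and iteration, $\Phi^l\omega\cap B(0,R)$ is determined by $\omega$ within radius $R\|M^{-l}\|+R_0\sum_{n<l}\|M^{-n}\|$. This radius is bounded in $l$.

By Lemma 2(ii), for every real $s$ the limit
$$W(\omega,s)=\lim_{n\to\infty}\int_{D_s}(J^{-n}U^nh)_\omega$$
exists uniformly in $\omega$. It is an analogue of the finitely additive measures of [BS]. By (1) and Lemma 2(ii),
$$W(\Phi\omega,s+1)=JW(\omega,s),\qquad W(\omega,s)=\int_{D_s}h_\omega+O(b(s)). \tag{6}$$

We claim that $vW\equiv0$ forces the row vector $v$ to vanish. The distribution $\gamma=v(h_\omega+\operatorname{div}Y_\omega)$ satisfies
$$(\gamma*1_{-D_s})(x)=vW(\omega-x,s)=0 .$$
Dividing by $\operatorname{Vol}(D_s)$ and letting $s\to-\infty$ gives $\gamma=0$. Hence $u*vh=-\operatorname{div}(u*vY)$, with $u*vY\in\mathcal F^d$. Also $[u*vh]=[vh]$, by averaging (5) against $u$. Thus $[vh]=0$, and so $v=0$.

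By minimality, $\mu$ has full support. So there is a finite set $S\subset\mathbb R$ for which $\|v\|=\sum_{s\in S}\int|vW(\cdot,s)|\,d\mu$ is a norm. By (6) and the $\Phi$-invariance of $\mu$,
$$\sum_{s\in S}\int|W_\iota(\cdot,s+n)|\,d\mu=\|e_\iota J^n\|\ge c\,n^{j-1}|\nu_i|^n .$$
The inequality holds because $e_\iota J^n$ is the coordinate vector of $(\Phi^*)^n[h_\iota]$.

By (6) again, $\limsup_T\int|\Psi_\iota|\,d\mu>0$. Since $\Psi_\iota$ is bounded, Fatou's lemma gives $\int\limsup_T|\Psi_\iota|\,d\mu>0$.

Finally, (5) and Lemma 2(ii) give $\Psi_\iota(\omega-x,T)-\Psi_\iota(\omega,T)\to0$ for each $x$. By ergodicity, $\limsup\Psi_\iota$ and $\liminf\Psi_\iota$ are almost everywhere constant. They are not both zero, so we can rescale as in Step 4. ∎

## 4. The three qualifications are necessary

Consider the substitution $c\mapsto(-1,c,+1)$ on the letters $\pm1$. It fixes the two sequences $x^\pm$ given by
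$$x_{3n\pm1}=\pm1,\qquad x_{3n}=x_n,\qquad x_0^+=1,\quad x_0^-=-1 .$$
They differ only at $0$, and $x_{-n}=-x_n$ for $n\ne0$. The sum $S(N)=x_1+\dots+x_N$ satisfies
$$S(N)=S(\lfloor N/3\rfloor)+1_{\{N\equiv1\bmod3\}}.$$
So $S(N)$ counts the ternary digits of $N$ equal to $1$, as observed in [BCC].

Put $\Lambda^\pm=\{n+x_n^\pm/4:n\in\mathbb Z\}$, and identify $\ell^2(\Lambda^\pm)$ with $\ell^2(\mathbb Z)$. The letters can be read locally from the gaps, so the common pattern space of $\Lambda^\pm$ is the tiling space of the substitution.

The substitution is primitive, aperiodic and proper. For such a substitution, $\Phi$ is a homeomorphism and $H$ is the direct limit of the transposed substitution matrix ([AP]; [Sa1, Ch. 6]). Here that matrix is $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. So $\Lambda^\pm$ is RFT with $M=3$, $\nu_1=3$ and $\nu_2=\beta=1$. There are two indices, with $w_1=T$ and $w_2=\log T$.

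Let $X\in\mathcal A$ be multiplication by the letter, and take $\omega=\Lambda^+$.

### 4.1 No traces satisfy $(*)$ for all operators

For $B_0=(-2,1)$,
$$\operatorname{tr}X|_{B_T}=S(\lfloor T\rfloor)-S(\lfloor2T\rfloor)+O(1)=O(\log T).$$
Suppose $(*)$ held for both $X$ and $-X$, with some linear functionals $\tau_1,\tau_2$ and some functions $\Psi_1,\Psi_2$. The first index forces $\tau_1(X)=0$. The second then forces $\operatorname{tr}X|_{B_T}/\log T$ to have equal upper and lower limits.

But this ratio tends to $0$ along $T=3^n$, and to $1/\log3$ along $T=(3^n-1)/2$. This is a contradiction.

For the traces of Theorem 1, the same computation and part (a) show that $\tau_1(X)=0$ and $\tau_2(X)\ne0$.

### 4.2 The function $\Psi_\iota$ can tend to zero

For $B_0=(-1,1)$, oddness gives $\operatorname{tr}X|_{B_T}=O(1)$. Since $\tau_1(X)=0\ne\tau_2(X)$, Theorem 1(a) gives $\Psi_2\to0$. No rescaling achieves $\limsup\Psi_2=1$.

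This also happens at strict indices. The substitution $c\mapsto(-1,c,c,c,+1)$ has eigenvalues $5$ and $3$. Its fixed tiling grown from the seed $(+1).(-1)$ is odd about the origin. The trace of $X$ is therefore bounded on $(-T,T)$, although on $(0,5^n)$ it equals $-3^n$. As before, $\Psi_2\to0$ for $B_0=(-1,1)$.

### 4.3 The measure cannot always have compact support

Return to $\Lambda^\pm$. For $f\in\mathcal F$, the function $f_{\Lambda^+}-f_{\Lambda^-}$ has compact support. Its integral defines a functional on the two-dimensional space $H$. This functional vanishes on $[1]$ and equals $2$ on $[f_X]$. Hence, for some $c\ne0$,
$$\tau_2(A)=c\operatorname{Tr}(A_{\Lambda^+}-A_{\Lambda^-})\qquad(A\in\mathcal A).$$

Let $K\in\mathcal A$ be the Schrödinger operator
$$(K\psi)(n)=\psi(n+1)+\psi(n-1)+x_n\psi(n),$$
and put $K_\pm=K_{\Lambda^\pm}$. Then $K_+=K_-+2\langle\delta_0,\cdot\rangle\delta_0$. We use two published results.

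- **Krein's formula for rank-one perturbations** [Si, Ch. 11]. There is a compactly supported $\xi:\mathbb R\to[0,1]$ with $\operatorname{Tr}(\varphi(K_+)-\varphi(K_-))=\int\varphi'\xi$ for all polynomials $\varphi$, and
$$F(z):=1+2\langle\delta_0,(K_--z)^{-1}\delta_0\rangle=\exp\int\frac{\xi(E)}{E-z}\,dE .$$
Moreover $\xi(E)=\pi^{-1}\arg F(E+\mathrm i0)$ almost everywhere.

- **Lenz's theorem** [Le]. If the potential belongs to an aperiodic primitive substitution subshift, the spectrum has Lebesgue measure zero.

On the real axis outside the spectrum of $K_-$, the function $F$ is real and has isolated zeros. So $\xi\in\{0,1\}$ almost everywhere.

Suppose a compactly supported signed measure $\rho$ satisfied $\int\varphi\,d\rho=\tau_2(\varphi(K))$ for all polynomials $\varphi$. Polynomials are $C^1$-dense on compact intervals, so $\rho=-c\,\xi'$ as distributions. Thus $\xi$ has bounded variation, and is almost everywhere the indicator of finitely many intervals.

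It follows that $F$ is rational, so the spectral measure of $\delta_0$ has finite support. The vectors $K_-^n\delta_0$, $n\ge0$, are then linearly dependent. This is impossible, because $K_-^n\delta_0$ equals $1$ at site $n$ and vanishes at all larger sites. ∎
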